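\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}

\title{Close Divisors and Close Points on Conics Over $\F_q[x]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the polynomial versions of Ruzsa's conjecture on divisors near a square root and of the Cilleruelo--Granville conjecture on lattice points on short arcs. We show that both are false over every finite field $\F_q$, and that the critical exponent is $1/4$. For each $\epsilon>0$, there is no bound on the number of divisors of $N\in\F_q[x]$ within $|N|^{1/4+\epsilon}$ of $\sqrt N$, nor on the number of solutions of a nondegenerate equation $X^2+bXY+cY^2=N$ within $|N|^{1/4+\epsilon}$ of one another. For even $q$, a question of Erd\H{o}s and Rosenfeld has a negative answer as well. For odd $q$ and square $N$, it has a positive answer with the sharp constant $2q+1$.
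\end{abstract}
\maketitle

\section{Introduction}

In 1997, Erd\H{o}s and Rosenfeld \cite{ER} asked if there is a constant $K$ such that, for each $C>0$, every sufficiently large integer $N$ has at most $K$ divisors between $\sqrt N$ and $\sqrt N+CN^{1/4}$. The exponent $1/4$ marks the limit of several classical arguments: the number of these divisors is bounded in terms of $C$ \cite{ER}; a large perfect square $N$ has at most five divisors within $CN^{1/4}$ of $\sqrt N$ \cite{Chan}; for $\alpha>1/4$, the number of divisors of $N$ in a reduced residue class to a modulus exceeding $N^{\alpha}$ is bounded in terms of $\alpha$ \cite{Len}; and an arc of length $N^{1/4-\epsilon}$ on the circle $X^2+Y^2=N$ carries $O(1/\epsilon)$ lattice points \cite{CC}. Related work can be found in \cite{BR,CH}. Two well-known conjectures assert that boundedness persists far beyond $1/4$. The first is due to Ruzsa (see \cite{ER}).

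\begin{conjecture}\label{conj:ruzsa}
For every $\theta<1/2$, the number of divisors of a positive integer $N$ within $N^{\theta}$ of $\sqrt N$ is bounded in terms of $\theta$.
\end{conjecture}

The second was raised as a question in \cite{CC} and conjectured by Cilleruelo and Granville \cite{CG}.

\begin{conjecture}\label{conj:arcs}
For every $\theta<1/2$, the number of lattice points on an arc of length $N^{\theta}$ of the circle $X^2+Y^2=N$ is bounded in terms of $\theta$.
\end{conjecture}

Proofs of both conjectures have very recently been announced in \cite{Pre}. We settle the corresponding problems in $R=\F_q[x]$, where the answers turn out to be the opposite ones. Throughout, $q$ is a fixed power of a prime $p$, the size of $f\in R$ is $|f|=q^{\deg f}$, and $\deg 0=-\infty$. For the divisor problem it will be enough to look at squares $N=M^2$, so that the meaning of $\sqrt N$ is clear.

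\begin{definition}
For monic $M\in R$ and real $w$, let $\tau(M;w)$ be the number of monic divisors $D$ of $M^2$ with $\deg(D-M)\le w$. For real $C$, set
\[
K_q(C)=\limsup_{\deg M\to\infty}\tau\big(M;\tfrac12\deg M+C\big).
\]
\end{definition}

The question of Erd\H{o}s and Rosenfeld, restricted to squares, asks whether $K_q(C)$ is bounded as $C$ grows. In Section~\ref{sec:two}, we obtain the following sharp counterpart of the theorem of Chan \cite{Chan} quoted above.

\begin{theorem}\label{thm:squares}
If $q$ is odd, then $K_q(C)=2q+1$ for every $C\ge 1/2$.
\end{theorem}

Since $X^2+Y^2$ is degenerate in characteristic $2$, we state the lattice point problem for general conics.

\begin{definition}
Let $F(X,Y)=X^2+bXY+cY^2$, where $b,c\in R$ and $b^2-4c\ne0$. For nonzero $N\in R$ and real $w$, let $\nu_F(N;w)$ be the largest size of a set of solutions $(X_i,Y_i)\in R^2$ of $F(X,Y)=N$ in which all the differences $X_i-X_j$ and $Y_i-Y_j$ have degree at most $w$.
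\end{definition}

Conjectures~\ref{conj:ruzsa} and \ref{conj:arcs} now translate as follows.

\begin{question}\label{question}
Let $\theta<1/2$. Is $\tau(M;2\theta\deg M)$ bounded as $M$ varies? Is $\nu_F(N;\theta\deg N)$ bounded as $N$ varies?
\end{question}

Our main results show that, for every $q$ and $F$, both answers are yes for $\theta<1/4$ and no for $\theta>1/4$. The first positive answer is trivial, since a divisor $D$ of $M^2$ also divides $(D-M)^2$.

\begin{theorem}\label{thm:div}
The following hold.
\begin{enumerate}
\item[(a)] For every $\epsilon>0$, there is a $\gamma>0$ such that infinitely many monic $M$ satisfy
\[
\tau\big(M;(\tfrac12+\epsilon)\deg M\big)\ge(\deg M)^{\gamma}.
\]
\item[(b)] If $q$ is even, then $K_q(r2^{r-1})\ge 2^r-1$ for every integer $r\ge1$. In particular, $K_q(C)$ is unbounded.
\item[(c)] For every $A>0$, there is a $\sigma>0$ such that infinitely many monic $M$ satisfy
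\[
\tau\big(M;(1-\sigma)\deg M\big)\ge(\deg M)^{A}.
\]
\end{enumerate}
\end{theorem}

Part (c) says that Ruzsa's conjecture remains false in $R$ even if the bound is relaxed to a fixed power of $\log|N|$.

\begin{theorem}\label{thm:conic}
Fix $F$ as above, and set $\kappa=\max\{0,\deg b,\deg c\}$. For an integer $m\ge2$, set $\theta_m=\frac14-\frac1{4(m-1)}$.
\begin{enumerate}
\item[(a)] If $\nu_F(N;w)\ge m$, then $w\ge\theta_m\deg N-\kappa/2$.
\item[(b)] For every $\epsilon>0$, there is a $\gamma>0$ such that infinitely many $N$ satisfy
\[
\nu_F\big(N;(\tfrac14+\epsilon)\deg N\big)\ge(\deg N)^{\gamma}.
\]
\item[(c)] If $q$ is even and $m$ is a power of $2$, then there is a $C=C(m,F)$ such that $\nu_F(N;\theta_m\deg N+C)\ge m$ for infinitely many $N$.
\end{enumerate}
\end{theorem}

Part (a) is the bound of Cilleruelo and C\'ordoba \cite{CC}, carried over to $R$. By part (c), in characteristic $2$ their exponent is exact for infinitely many $m$.

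Theorem~\ref{thm:div} also implies that the exponent $1/4$ in Lenstra's theorem on divisors in residue classes \cite{Len} cannot be lowered for polynomials.

\begin{corollary}\label{cor:lenstra}
Let $0<\alpha<1/4$, and let $m$ be a positive integer. There are nonzero $N,S,a\in R$ with $\gcd(a,S)=1$ and $\deg S>\alpha\deg N$ such that $N$ has at least $m$ divisors congruent to $a$ modulo $S$.
\end{corollary}

The closest earlier work known to us is in coding theory. Justesen and H{\o}holdt \cite{JH} and Ben-Sasson, Kopparty and Radhakrishnan \cite{BKR} used subspace polynomials to produce many split polynomials with the same leading coefficients, over fields of growing size. Our constructions for even $q$, and for Theorem~\ref{thm:div}(c), apply their idea to subspaces of $R$. To reach $1/4$ for odd $q$, we combine it with the polynomials $z(z^{(Q-1)/2}\pm1)^2$, where $Q$ is a large power of $q$. These occur in R\'edei's work on lacunary polynomials \cite{Red}, and the identity they satisfy also underlies the exceptional B\"uchi sequences of Pheidas and Vidaux \cite{PV}.

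Two endpoint cases for odd $q$ are not decided here: the question of Erd\H{o}s and Rosenfeld for non-square $N$, and the second part of Question~\ref{question} at $\theta=1/4$ exactly.

\section{Proofs of Theorem~\ref{thm:squares} and Corollary~\ref{cor:lenstra}}\label{sec:two}

We first deal with Theorem~\ref{thm:squares}, which is independent of the later sections, and then deduce Corollary~\ref{cor:lenstra} from Theorem~\ref{thm:div}.

Let $E$ be a function field in one variable, of genus $g$, over $\overline{\F}_q$. The height $H(\xi)$ of $\xi\in E$ is its number of poles, counted with multiplicity. It vanishes only for constants, it satisfies $H(\xi^j)=|j|H(\xi)$ for $\xi\neq 0$, and both $H(\xi\xi')$ and $H(\xi+\xi')$ are at most $H(\xi)+H(\xi')$. For a finite set $\Sigma$ of places, a $\Sigma$-unit is a nonzero element with no zeros or poles outside $\Sigma$. We use the following form of Mason's theorem \cite[Chapter~VI]{Mas}.

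\begin{lemma}\label{lem:mason}
If $\xi$ and $1-\xi$ are $\Sigma$-units and $\xi$ is not a $p$th power in $E$, then $H(\xi)\le 2g-2+|\Sigma|$.
\end{lemma}

The next lemma follows Siegel's classical reduction to unit equations.

\begin{lemma}\label{lem:three}
Let $q$ be odd. Let $k_1,k_2,k_3$ be distinct nonzero elements of $R$ such that
\[
\lambda=\frac{k_1-k_3}{k_1-k_2}\notin\F_q .
\]
Then there are only finitely many $W\in R$ for which $k_i(W+k_i)$ is a square in $R$ for each $i\in\{1,2,3\}$.
\end{lemma}

\begin{proof}
Take $E=\overline{\F}_q(x,\sqrt{k_1},\sqrt{k_2},\sqrt{k_3})$. Let $\Sigma$ consist of the poles of $x$ and the zeros of $\prod_{i<j}(k_i-k_j)$, and set $B=\max\{1,2g-2+|\Sigma|\}$. None of these depends on $W$.

Given $W$ as in the lemma, choose $\beta_i\in E$ with $\beta_i^2=W+k_i$. The $\beta_i$ have no poles outside $\Sigma$, and $(\beta_i-\beta_j)(\beta_i+\beta_j)=k_i-k_j$. Hence $\beta_i\pm\beta_j$ is a $\Sigma$-unit whenever $i\ne j$. For $e\in\{1,-1\}$, set
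\[
\xi_e=\frac{\beta_1-\beta_3}{\beta_1-e\beta_2}
\quad\text{and}\quad
\xi_e'=\frac{\beta_1+\beta_3}{\beta_1+e\beta_2}.
\]
Then $\xi_e\xi_e'=\lambda$. Moreover, $\xi_e$ and $\xi_e'$ are $\Sigma$-units, and so are
\[
1-\xi_e=\frac{\beta_3-e\beta_2}{\beta_1-e\beta_2}
\quad\text{and}\quad
1-\xi_e'=\frac{e\beta_2-\beta_3}{\beta_1+e\beta_2}.
\]

We claim that $H(\xi_e)\le(B+1)H(\lambda)$. If not, then both $\xi_e$ and $\xi_e'$ have height greater than $BH(\lambda)$. Write $\xi_e=\zeta^{p^i}$, where $\zeta$ is not a $p$th power. As $1-\xi_e=(1-\zeta)^{p^i}$, Lemma~\ref{lem:mason} gives $H(\zeta)\le B$, so $p^i>H(\lambda)$. The same reasoning applies to $\xi_e'$. Thus $\lambda$ is a $p^j$th power in $E$ for some $p^j>H(\lambda)$. This forces $\lambda$ to be constant, contrary to our hypothesis, and the claim follows.

Now
\[
(\beta_1+\beta_2)^2=(k_1-k_2)\,\xi_1/\xi_{-1}
\quad\text{and}\quad
(\beta_1-\beta_2)^2=(k_1-k_2)\,\xi_{-1}/\xi_{1}
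\]
have height bounded independently of $W$. Since $q$ is odd, the same is then true of $\beta_1$, and hence of $W=\beta_1^2-k_1$. Therefore $\deg W$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
Let $M$ be monic of degree $h>2C$, and let $D\ne M$ be counted by $\tau(M;h/2+C)$. Then $\deg D=h$, so
\begin{equation}\label{eq:k}
k=\frac{(D-M)^2}{D}=D+\frac{M^2}{D}-2M
\end{equation}
is a nonzero polynomial of degree at most $2C$. Each $k$ comes from at most two $D$, and
\[
k(4M+k)=\big(D-M^2/D\big)^2 .
\]
There are finitely many triples of polynomials of degree at most $2C$. Applying Lemma~\ref{lem:three} with $W=4M$, we see that once $h$ is large, any three distinct values $k_1,k_2,k_3$ arising from $M$ satisfy $k_3\in k_1+\F_q(k_2-k_1)$. So at most $q$ values of $k$ arise. Counting $D=M$ as well, we obtain $K_q(C)\le 2q+1$.

For the lower bound, let $Q$ be any power of $q$, and take $M=x^Q-x$. For each $\mu\in\F_q$, the polynomial $z=x+\mu$ satisfies $z^Q-z=M$. The two monic polynomials
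\[
D_{\pm}=z\big(z^{(Q-1)/2}\pm1\big)^2=M+2z\pm2z^{(Q+1)/2}
\]
are distinct, have product $M^2$, and satisfy $\deg(D_\pm-M)=(\deg M+1)/2$. The value of \eqref{eq:k} for either one is $4z$, so different $\mu$ give different divisors. Together with $M$, these are $2q+1$ divisors. Since $Q$ can be arbitrarily large, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lenstra} assuming Theorem~\ref{thm:div}]
Choose $\epsilon>0$ with $1/2-\epsilon>2\alpha$. By Theorem~\ref{thm:div}(a), there is a monic $M$ of some degree $h\ge 1$ with $\tau(M;(1/2+\epsilon)h)\ge m$. Each divisor $D$ counted here has degree $h$.

The map $f\mapsto f^*=x^{\deg f}f(1/x)$ is multiplicative, and it is injective on polynomials of degree $h$. So the $D^*$ are distinct divisors of $N=(M^*)^2$. They are all congruent to $a=M^*$ modulo $S=x^{\lceil(1/2-\epsilon)h\rceil}$. Finally, $a(0)=1$ and $\deg S>2\alpha h\ge\alpha\deg N$.
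\end{proof}

\section{Preliminaries to Theorems~\ref{thm:div} and \ref{thm:conic}}

Let $Q$ be a power of $p$. For a finite $\F_Q$-subspace $V$ of a field containing $\F_Q$, define
\[
L_V(Z)=\prod_{v\in V}(Z-v).
\]
The basic properties of these polynomials go back to Ore \cite{Ore}. What matters to us is that every hyperplane of $V$ gives a different decomposition of the same polynomial $L_V$.

\begin{lemma}\label{lem:ore}
Let $V$ have dimension $r$ over $\F_Q$. Then $L_V$ has the form $\sum_{j=0}^{r}a_jZ^{Q^j}$ with $a_r=1$. If $U$ is a hyperplane of $V$ and $v\in V\setminus U$, then
\begin{equation}\label{eq:ore}
L_V=L_U^{\,Q}-L_U(v)^{Q-1}L_U .
\end{equation}
Furthermore, distinct hyperplanes $U$ give distinct values of $L_U(v)^{Q-1}$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. As $L_U$ has the stated form, it is $\F_Q$-linear, and so
\[
L_V(Z)=\prod_{\mu\in\F_Q}L_U(Z-\mu v)=\prod_{\mu\in\F_Q}\big(L_U(Z)-\mu L_U(v)\big).
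\]
This gives \eqref{eq:ore}, and with it the form of $L_V$.

Suppose that $U$ and $U'$ give the same coefficient $a$ in \eqref{eq:ore}. Then $G=L_U-L_{U'}$ satisfies $G^Q=aG$, so $G$ is constant. Since $G(0)=0$, we get $L_U=L_{U'}$ and $U=U'$.
\end{proof}

For odd $q$, we need $Q$ to be large while all our polynomials stay in $\F_q[x]$. We achieve this by using only hyperplanes that are defined over $\F_q$.

\begin{lemma}\label{lem:many}
Let $q$ be odd, let $Q$ be a power of $q$, let $\delta\in R$ be nonzero, and let $r\ge1$. Set $h=(r+\deg\delta)Q^{r+1}$. There are a monic $M\in R$ of degree $h$ and at least $q^{r-1}$ pairs $(z,f)\in R^2$, no two with the same $z$, such that
\[
M=z^Q-\delta f^2z,\qquad \deg z=h/Q,\qquad \deg(\delta f^2)\le h/Q .
\]
\end{lemma}

\begin{proof}
Set $t=r+\deg\delta$ and $y=x^{Qt}$. Choose $\eta$ in an algebraic closure of $\F_q(x)$ with $\eta^{Q-1}=\delta$. Let $V$ be the space of polynomials in $R$ of degree less than $r$.

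For an $\F_q$-subspace $U\subseteq V$ of dimension $d$, let $\widetilde U$ be its $\F_Q$-span in $\F_Q[x]$. Then $\widetilde U$ has dimension $d$ over $\F_Q$, and $\widetilde U\cap R=U$. The Galois group of $\F_Q/\F_q$ permutes $\widetilde U$, so the coefficients $a_j$ of $L_{\widetilde U}$ lie in $R$. Being elementary symmetric functions of the elements of $\widetilde U$ up to sign, they satisfy $\deg a_j\le(r-1)(Q^d-Q^j)$. Hence
\[
L_{\eta\widetilde U}(Z)=\eta^{Q^d}L_{\widetilde U}(Z/\eta)=\sum_{j=0}^{d}a_j\,\delta^{(Q^d-Q^j)/(Q-1)}Z^{Q^j}
\]
lies in $R[Z]$, and its coefficient of $Z^{Q^j}$ has degree at most $t(Q^d-Q^j)$. As $\deg y>t$, the polynomial $L_{\eta\widetilde U}(y)$ is monic of degree $tQ^{d+1}$.

Take $M=L_{\eta\widetilde V}(y)$. For each of the $(q^r-1)/(q-1)\ge q^{r-1}$ hyperplanes $U$ of $V$, pick $v\in V\setminus U$, and set
\[
z=L_{\eta\widetilde U}(y)
\quad\text{and}\quad
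f=\delta^{(Q^{r-1}-1)/2}\,L_{\widetilde U}(v)^{(Q-1)/2}.
\]
These lie in $R$, and we have $\deg M=h$ and $\deg z=h/Q$. Also,
\[
L_{\eta\widetilde U}(\eta v)^{Q-1}=\delta^{Q^{r-1}}L_{\widetilde U}(v)^{Q-1}=\delta f^2 .
\]
Thus \eqref{eq:ore}, applied to the hyperplane $\eta\widetilde U$ of $\eta\widetilde V$, gives $M=z^Q-\delta f^2z$. The same display gives
\[
\deg(\delta f^2)\le Q^{r-1}\deg\delta+(Q-1)Q^{r-1}(r-1)\le tQ^r=h/Q .
\]
Finally, $z$ determines $\delta f^2=(z^Q-M)/z$, which determines $U$ by Lemma~\ref{lem:ore}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:div} and \ref{thm:conic}}

The clusters of points come from two lemmas, one for each parity of $q$.

\begin{lemma}\label{lem:odd}
With the notation of Lemma~\ref{lem:many}, the equation $X^2-\delta Y^2=M^2$ has at least $q^{r-1}$ solutions $(X,Y)\in R^2$ with
\[
\max\{\deg(X-M),\ \deg Y\}\le\Big(\frac12+\frac1Q\Big)h .
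\]
\end{lemma}

\begin{proof}
For each pair $(z,f)$ from Lemma~\ref{lem:many}, set
\[
X=z^Q+\delta f^2z
\quad\text{and}\quad
Y=2fz^{(Q+1)/2}.
\]
Then
\[
X^2-\delta Y^2=(z^Q+\delta f^2z)^2-4\delta f^2z^{Q+1}=(z^Q-\delta f^2z)^2=M^2 .
\]
The solutions are distinct because $X+M=2z^Q$ determines $z$. The polynomial $X-M=2\delta f^2z$ has degree at most $2h/Q\le(1/2+1/Q)h$. Lastly,
\[
\deg Y\le\frac{h}{2Q}+\frac{Q+1}{2}\cdot\frac hQ=\Big(\frac12+\frac1Q\Big)h. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:even}
Let $q$ be even, and let $F$ and $\kappa$ be as in Theorem~\ref{thm:conic}. For $r\ge2$, set $m=2^{r-1}$ and $t=r+\kappa$. For every integer $s>t$, there is an $N\in R$ of degree $2(m-1)s$ with
\[
\nu_F(N;\theta_m\deg N+mt)\ge m .
\]
\end{lemma}

\begin{proof}
Since $q$ is even, $b\ne0$. Let $\rho$ be the image of $Z$ in $\mathcal O=R[Z]/(Z^2+bZ+c)$, and let a bar denote the $R$-automorphism of $\mathcal O$ with $\bar\rho=\rho+b$. Each $\omega\in\mathcal O$ is uniquely of the form $X+Y\rho$ with $X,Y\in R$, and then $\omega\bar\omega=F(X,Y)$. Define $\|\omega\|=\max\{\deg X,\deg Y+\kappa\}$. From $\rho^2=b\rho+c$, we have
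\[
\|\omega\omega'\|\le\|\omega\|+\|\omega'\|
\quad\text{and}\quad
\|\omega+\omega'\|\le\max\{\|\omega\|,\|\omega'\|\}.
\]

We use Lemma~\ref{lem:ore} with $Q=2$. Let $V$ be the $\F_2$-span of $b,bx,\dots,bx^{r-1}$, whose elements have degree less than $t$, and let $y=x^s$. Exactly $m$ hyperplanes $U$ of $V$ do not contain $b$. For each of them, set
\[
\omega_U=\prod_{u\in U\setminus\{0\}}(y+\rho+u).
\]
Since $V$ is the disjoint union of $U$ and $U+b$, the element
\[
N=\omega_U\bar\omega_U=\prod_{v\in V\setminus\{0,b\}}(y+\rho+v)
\]
does not depend on $U$. It is the product of the $m-1$ polynomials $(y+u)^2+b(y+u)+c$ with $u\in U\setminus\{0\}$, so it lies in $R$ and has degree $2(m-1)s$. Each $\omega_U$ therefore gives a solution of $F(X,Y)=N$.

These solutions are distinct. Indeed, $(y+\rho)\omega_U=L_U(y+\rho)$, and the sum of this element and its conjugate is $L_U(b)$, since $L_U$ is additive. So $\omega_U$ determines $L_U(b)$, and hence $U$.

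It remains to see that the solutions are close together. By Lemma~\ref{lem:ore},
\[
\omega_U=(y+\rho)^{m-1}+\sum_{j=0}^{r-2}a_j(y+\rho)^{2^j-1},
\]
where the coefficients $a_j$ of $L_U$ have degree at most $mt$. The first term does not depend on $U$, and $\|y+\rho\|=s$. Hence, for any two of our hyperplanes,
\[
\|\omega_U-\omega_{U'}\|\le\Big(\frac m2-1\Big)s+mt=\theta_m\deg N+mt. \qedhere
\]
\end{proof}

We can now prove the two theorems. In both, we may assume that $\epsilon<1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:div}]
We begin with (b). Let $q$ be even, let $V$ be the $\F_2$-span of $1,x,\dots,x^{r-1}$, and let $y=x^s$ with $s\ge r$. Then $M=L_V(y)$ is monic of degree $h=2^rs$. For each of the $2^r-1$ hyperplanes $U$ of $V$, pick $v\in V\setminus U$, and set $z=L_U(y)$ and $a=L_U(v)$. By \eqref{eq:ore} with $Q=2$, we have $M=z(z+a)$. So $D=z^2$ is a monic divisor of $M^2$, and
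\begin{equation}\label{eq:evendiv}
\deg(D-M)=\deg(az)\le\frac h2+r2^{r-1}.
\end{equation}
The divisor $D$ determines $z$, hence $a$, hence $U$. Letting $s\to\infty$ proves (b).

For (a) with $q$ even, take $s=\lceil r/\epsilon\rceil$ in this construction. The right side of \eqref{eq:evendiv} is then at most $(1/2+\epsilon)h$. For any $\gamma<1$, we have $2^r-1\ge h^{\gamma}$ once $r$ is large.

For (a) with $q$ odd, fix a power $Q\ge1/\epsilon$ of $q$, and apply Lemma~\ref{lem:odd} with $\delta=1$. Each solution $(X,Y)$ gives a divisor $D=X+Y$ of $M^2$ with $\deg(D-M)\le(1/2+\epsilon)h<h$. In particular, $D$ is monic. Since $X-Y=M^2/D$, different solutions give different divisors. As $h=rQ^{r+1}$, for any $\gamma<\log q/\log Q$ we have $q^{r-1}\ge h^{\gamma}$ once $r$ is large.

For (c), let $q$ be arbitrary, and use Lemma~\ref{lem:ore} with $Q=q$. Fix an integer $k>A$. For $r>k$, let $V$ be the space of polynomials in $R$ of degree less than $r$. Let $\mathcal U$ be the set of complements in $V$ of the span of $1,x,\dots,x^{k-1}$. There are $q^{k(r-k)}$ of these. Each has dimension $r-k$, and none contains $1$.

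The polynomials $L_U(Z)/L_U(1)$ with $U\in\mathcal U$ are distinct, as they have different sets of roots. Any two of them agree at no more than $q^{r-k}$ points, and there are fewer than $q^{2kr}$ pairs. So there is a monic $y\in R$ of degree $s=(2k+1)r$ at which they all take different values. Set $M=L_V(y)$, which is monic of degree $h=sq^r$. Both $L_U(y)$ and $L_U(y+1)$ divide $M$, so the polynomials
\[
D_U=\frac{M}{L_U(y)}\,L_U(y+1)=M+M\,\frac{L_U(1)}{L_U(y)}
\]
are distinct monic divisors of $M^2$. They satisfy
\[
\deg(D_U-M)\le h-(s-r)q^{r-k}\le\Big(1-\frac1{2q^k}\Big)h .
\]
Since $k>A$, we have $q^{k(r-k)}\ge h^A$ for all large $r$. This proves (c) with $\sigma=1/(2q^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conic}]
For (a), write $F=(X-\rho Y)(X-\rho'Y)$, where $\rho\ne\rho'$ are integral over $R$. Let $(X_i,Y_i)$, for $1\le i\le m$, be distinct solutions of $F=N$ whose differences have degree at most $w$. Set $Z_i=X_i-\rho Y_i$ and $Z_i'=X_i-\rho'Y_i$. Since $Z_iZ_i'=N\ne0$, either one of $Z_i$ and $Z_i'$ determines $(X_i,Y_i)$. Hence, for $i<j$,
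\[
F_{ij}=F(X_i-X_j,Y_i-Y_j)=(Z_i-Z_j)(Z_i'-Z_j')
\]
is a nonzero polynomial of degree at most $2w+\kappa$.

Let $P$ be a monic irreducible factor of $N$, and extend the $P$-adic valuation to a valuation $v$ of $\F_q(x,\rho)$. Put $e=v(N)$ and $e_i=v(Z_i)$. Then $0\le e_i\le e$ and $v(Z_i')=e-e_i$, so
\[
v(F_{ij})\ge\min\{e_i,e_j\}+e-\max\{e_i,e_j\}=e-|e_i-e_j| .
\]
A point of $[0,e]$ lies strictly between $e_i$ and $e_j$ for at most $m^2/4$ pairs $i<j$. Integrating over $[0,e]$ gives $\sum_{i<j}|e_i-e_j|\le em^2/4$, and therefore $\sum_{i<j}v(F_{ij})\ge em(m-2)/4$. Multiplying by $\deg P$ and summing over $P$, we obtain
\[
\binom m2(2w+\kappa)\ge\frac{m(m-2)}4\deg N ,
\]
which is the inequality in (a).

Part (c) is Lemma~\ref{lem:even} with $r$ fixed and $s\to\infty$.

For (b) with $q$ even, take $s=\lceil t/\epsilon\rceil$ in Lemma~\ref{lem:even}. Then $mt\le\epsilon ms\le\epsilon\deg N$, so $\nu_F(N;(1/4+\epsilon)\deg N)\ge m$. As $r\to\infty$, we have $\deg N=O(m\log m)$, and so any $\gamma<1$ is admissible.

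For (b) with $q$ odd, set $\delta=b^2/4-c\ne0$, so that $F(X-bY/2,Y)=X^2-\delta Y^2$. Fix a power $Q\ge1/\epsilon$ of $q$. With $N=M^2$, Lemma~\ref{lem:odd} gives $q^{r-1}$ solutions of $F=N$ whose differences have degree at most
\[
\Big(\frac14+\frac1{2Q}\Big)\deg N+\kappa\le\Big(\frac14+\epsilon\Big)\deg N ,
\]
provided that $r$ is large. Since $\deg N=2(r+\deg\delta)Q^{r+1}$, any $\gamma<\log q/\log Q$ is admissible.
\end{proof}

\end{document}
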